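\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{mathrsfs}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\bP{{\mathbb P}}
\def\bA{{\mathbb A}}
\def\cL{{\mathscr L}}
\def\cX{{\mathscr X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Transcendental Liouville inequalities via norms]{Transcendental Liouville inequalities via norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over a number field. Gasbarri proved that, at almost every complex point of $X$, the nonzero integral sections of all powers of a hermitian ample line bundle satisfy an inequality of Liouville type. We give a short proof of this theorem, with the same exponent. A field norm replaces each section by a polynomial with integer coefficients, and the small values of the polynomial are controlled by the inequality between the arithmetic and geometric means. The argument needs no ampleness and also applies to $p$--adic points.
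\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The classical {\it Liouville inequality} rests on one observation: the norm of a nonzero algebraic integer is a nonzero rational integer, so an upper bound for all the conjugates gives a lower bound for each of them. In this paper we apply the same observation to transcendental points, with a polynomial ring $\Z[x_1,\dots,x_N]$ in place of $\Z$.

Let $X$ be a smooth projective variety of dimension $N\geq 1$ over a number field $K$, let $\cX$ be a projective model of $X$ over $O_K$, and let $\cL$ be a hermitian line bundle on $\cX$. For $s\in H^0(\cX,\cL^d)$, we write $\Vert s\Vert(z)$ for its norm at $z\in\cX(\C)$ and $\Vert s\Vert$ for the maximum of these norms. The following notion is due to Gasbarri \cite[Definition 1.4]{Ga}.

\begin{definition}
Let $a\geq N$. A point $z\in\cX(\C)$ is {\it of type $S_a$} if there is a constant $A>0$ such that
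\begin{equation}\label{eq:Sa}
\log\Vert s\Vert(z)\geq -Ad^{a}(\log^+\Vert s\Vert+d)
\end{equation}
for all integers $d\geq1$ and all nonzero $s\in H^0(\cX,\cL^d)$.
\end{definition}

Our purpose is to give a simple proof of the main theorem of his paper, \cite[Theorems 1.5 and 9.1]{Ga}.

\begin{theorem}\label{main intro} (cf. Theorem \ref{main})
If $a\geq N+1$, then almost every point of $\cX(\C)$ is of type $S_a$.
\end{theorem}

The proof in \cite{Ga} fibers $X$ by curves and estimates, on each curve, the area of the set where a section is small. This uses Lagrange interpolation, Sadullaev's criterion of algebraicity and special coverings of Riemann surfaces. The sections of bounded norm are counted by means of theorems of Zhang and Gillet--Soul\'e. Finally, an induction on the dimension, involving jets and Nevanlinna's First Main Theorem, bounds from below the maximum of a section on the curve.

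Here we neither estimate volumes on $X$ nor count sections. The proof has two steps.

\smallskip

-- In section \ref{sec:poly} we show that, for a nonzero $P\in\Z[x_1,\dots,x_N]$ of degree at most $d$, the Gaussian mean of $|P|^{-1/d}$ is at most $3^N$. Summing over $P$ gives a Liouville inequality at almost every point of $\C^N$.

-- In section \ref{sec:main} we view a section $s$ as a rational function on $X$ and take its norm down to $\Q(x_1,\dots,x_N)$, where the $x_i$ form a transcendence basis. For a suitable trivialization of $\cL$, this norm is an integer polynomial of degree $O(d)$ and logarithmic height $O(\log^+\Vert s\Vert+d)$, and it is small wherever $s$ is small.

\smallskip

Apart from Tonelli's theorem and Cauchy's inequalities, we use only the textbook facts listed in section \ref{sec:notations}. The ampleness of $\cL$ and the positivity of its metric, both assumed in \cite{Ga}, play no role. In \cite{Ga}, Sadullaev's theorem is named as the obstacle to a $p$--adic version of Theorem \ref{main intro}. Our argument gives such a version with few changes (cf. Theorem \ref{padic}).

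\smallskip

We close with some comments on earlier work. For integer polynomials of degree $d$ and height $H$, Nesterenko \cite{Ne} proved a bound $\log|P(\xi)|\geq -A(\log H+d)^{N+2}$ for almost all $\xi\in\R^N$. Amoroso \cite{Am} obtained the exponent $N+1$ in $\C^N$, as conjectured by Chudnovsky; see also Mikhailov \cite{Mi}. The closest antecedent of our first step is \cite[Theorem 1.2]{Ga}, which is also proved by induction on the number of variables. Our integral bound is an elementary relative of P\'olya's inequality for the area of a lemniscate, and much more general uniform integrability theorems are known in pluripotential theory, cf. \cite{BJZ}.

Taking the norm to a purely transcendental subfield is a classical device in the theory of fields of finite transcendence type, for which see \cite[Chapter V]{La} and \cite[Chapter 4]{Wa}. Moreover, Gasbarri remarks at the end of \cite[section 7]{Ga} that much of his theory would reduce to $\bP^N$ if the type $S_a$ could be lifted along morphisms, and he leaves this open. Our contribution is to carry out such a reduction, uniformly in $d$, and to combine it with a direct treatment of polynomials. The proofs of our theorems use none of the results just mentioned.

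\section{Notations and basic facts}\label{sec:notations}

\subsection{Tools from arithmetic geometry}

Varieties are integral. The model $\cX$ is a flat projective $O_K$--scheme with generic fiber $X$. It is therefore integral and proper over $\Z$. We denote its function field by $F$. The compact complex manifold $\cX(\C)$ is the disjoint union of the $X_\sigma(\C)$ over {\it all} embeddings $\sigma:K\to\C$. The line bundle $\cL$ is arbitrary, and its metric on $\cX(\C)$ is only required to be continuous. We put $\log^+=\max\{\log,0\}$.

We need two properties of valuation rings.

\begin{Fact}\label{valuations}
a) An element of $F$ is integral over a subring $R$ if it lies in every valuation ring of $F$ containing $R$.

b) Every valuation ring of $F$ contains the local ring of some point of $\cX$.
\end{Fact}

The first is \cite[Corollary 5.22]{AM}. The second is the valuative criterion of properness \cite[Theorem II.4.7]{Ha} for $\cX\to\Spec(\Z)$.

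Fix a transcendence basis $x=(x_1,\dots,x_N)$ of $F$ over $\Q$, and put
$$R:=\Z[x_1,\dots,x_N],\qquad n:=[F:\Q(x)].$$
For $P\in R$, let $\deg P$ be its total degree and $H(P)$ the largest absolute value of its coefficients. For $\xi\in\C^N$ we put $|\xi|:=\max_i|\xi_i|$.

We call $z\in\cX(\C)$ {\it generic} if the image of $z:\Spec(\C)\to\cX$ is the generic point. (For ample $\cL$ these are the arithmetically generic points of \cite{Ga}.) Such a point is the same thing as a field embedding $F\to\C$, written $f\mapsto f(z)$. If $z$ is generic, the coordinates of $x(z)\in\C^N$ are algebraically independent over $\Q$. Conversely, a point $\xi\in\C^N$ with algebraically independent coordinates defines an embedding $\Q(x)\to\C$, and this has $n$ extensions to $F$. So there are exactly $n$ generic points $w$ with $x(w)=\xi$, and the norm $\Nm:F\to\Q(x)$ is given by the product over them:
\begin{equation}\label{eq:norm}
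\Nm(f)(\xi)=\prod_{x(w)=\xi}f(w).
\end{equation}

\subsection{Tools from measure theory}

A subset of a complex manifold is {\it null} if it has Lebesgue measure zero in every chart, and {\it full} if its complement is null. For instance, the points of $\C^N$ with algebraically independent coordinates form a full, hence dense, set.

\begin{Fact}\label{pullback}
If $E\subset\C^N$ is full, then the set of generic points $z$ with $x(z)\in E$ is full in $\cX(\C)$.
\end{Fact}

Indeed, $X$ has only countably many closed subvarieties of smaller dimension, so the nongeneric points form a null set. Since the characteristic is zero, $x$ defines an \'etale morphism $U\to\bA^N_K$ on a dense open subset $U$ of $X$. On complex points this is a local biholomorphism, so the preimage of a null set is null.

\section{An integral computation on $\C^N$}\label{sec:poly}

Let $\lambda$ be the Lebesgue measure on $\C$, and let $\nu$ be the probability measure $\pi^{-1}e^{-|t|^2}d\lambda(t)$. Negative powers of $0$ are understood to be $+\infty$.

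\begin{lemma}\label{moment}
Let $d\geq1$ be an integer and let $P\in R$ be nonzero of degree at most $d$. Then
$$\int_{\C^N}|P|^{-1/d}\,d\nu^{N}\leq 3^N.$$
\end{lemma}

\begin{proof}
For $\alpha\in\C$, separating the regions $|t-\alpha|\geq1$ and $|t-\alpha|<1$ gives
\begin{equation}\label{eq:linear}
\int_\C\frac{d\nu(t)}{|t-\alpha|}\leq 1+\frac1\pi\int_{|u|<1}\frac{d\lambda(u)}{|u|}=3.
\end{equation}
Let $Q(t)=b\prod_{j=1}^m(t-\alpha_j)\in\C[t]$, with $b\neq0$ and $0\leq m\leq d$. We compare the geometric and arithmetic means of the $m$ numbers $|t-\alpha_j|^{-1}$ together with $d-m$ copies of $1$:
$$|Q(t)|^{-1/d}\leq |b|^{-1/d}\cdot\frac1d\Big(d-m+\sum_{j=1}^m\frac1{|t-\alpha_j|}\Big).$$
By \eqref{eq:linear}, it follows that $\int|Q|^{-1/d}d\nu\leq3|b|^{-1/d}$.

Now let $B\in\Z[x_1,\dots,x_{N-1}]$ be the leading coefficient of $P$ with respect to $x_N$. It is nonzero of degree at most $d$. Integrating first in $x_N$, we get
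$$\int_{\C^N}|P|^{-1/d}\,d\nu^N\leq3\int_{\C^{N-1}}|B|^{-1/d}\,d\nu^{N-1}.$$
After $N$ such steps we reach a nonzero integer $b$, and $|b|^{-1/d}\leq1$.
\end{proof}

\begin{theorem}\label{poly}
There is a full set $E\subset\C^N$ with the following property. For each $\xi\in E$ there is $A>0$ such that, for all $d\geq1$ and all nonzero $P\in R$ of degree at most $d$,
\begin{equation}\label{eq:poly}
\log|P(\xi)|\geq-Ad^{N+1}\log(2+H(P)).
\end{equation}
\end{theorem}

\begin{proof}
Let $R_d$ be the set of nonzero $P\in R$ of degree at most $d$. Such a polynomial is given by $m_d=\binom{d+N}{N}$ integer coefficients, and $d\leq m_d\leq(2d)^N$. Since $H(P)$ bounds each of them, and $\sum_{j\in\Z}(2+|j|)^{-3}<1/2$, we have
$$\sum_{P\in R_d}(2+H(P))^{-3m_d}\leq\Big(\sum_{j\in\Z}(2+|j|)^{-3}\Big)^{m_d}\leq2^{-d}.$$
By Lemma \ref{moment}, the function
\begin{equation}\label{eq:Phi}
\Phi(\xi):=\sum_{d\geq1}\ \sum_{P\in R_d}(2+H(P))^{-3m_d}\,|P(\xi)|^{-1/d}
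\end{equation}
satisfies $\int\Phi\,d\nu^N\leq3^N$. Hence $E:=\{\Phi<\infty\}$ is full. For $\xi\in E$, each term of \eqref{eq:Phi} is at most $\Phi(\xi)$, which means that
$$\log|P(\xi)|\geq-d\log\Phi(\xi)-3dm_d\log(2+H(P)).$$
As $m_d\leq(2d)^N$, this gives \eqref{eq:poly}.
\end{proof}

\section{Almost every point is of type $S_{N+1}$}\label{sec:main}

\begin{theorem}\label{main}
For $a\geq N+1$, the points of type $S_a$ form a full subset of $\cX(\C)$, and hence meet each $X_\sigma(\C)$ in a full subset.
\end{theorem}

The following lemma carries us from sections to polynomials.

\begin{lemma}\label{reduction}
There is an integer $c\geq1$ with the following property. For every $d\geq1$ and every nonzero $s\in H^0(\cX,\cL^d)$, there is a nonzero $P\in R$ such that:

a) $|P(x(z))|\leq\Vert s\Vert(z)\cdot\Vert s\Vert^{n-1}(2+|x(z)|)^{cd}$ for every generic point $z$;

b) $\deg P\leq cd$ and $H(P)\leq3^{cd}\Vert s\Vert^n$.
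\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to treat $a=N+1$. Let $E$ be as in Theorem \ref{poly}. By Fact \ref{pullback}, almost every $z$ is generic and has $\xi:=x(z)\in E$. Fix such a point. Given $d$ and $s$, let $P$ be as in Lemma \ref{reduction}. Then (a) and \eqref{eq:poly} give
\begin{align*}
\log\Vert s\Vert(z)\geq{}&-A(cd)^{N+1}\log(2+H(P))\\
&-(n-1)\log^+\Vert s\Vert-cd\log(2+|\xi|),
\end{align*}
while (b) gives $\log(2+H(P))\leq n\log^+\Vert s\Vert+(cd+1)\log3$. Since $A$, $c$, $n$ and $\xi$ depend neither on $d$ nor on $s$, inequality \eqref{eq:Sa} holds with $a=N+1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reduction}]
Cover $\cX$ by finitely many nonempty open sets $U_i$ on which $\cL$ has a generator $e_i$. The quotients $e_i/e_1\in F$ are algebraic over $\Q(x)$, so there is a nonzero $q\in R$ such that all the elements $g_i:=qe_i/e_1$ are integral over $R$. Consider the rational section $e:=e_1/q$ of $\cL$, for which $e_i=g_ie$. These choices are made once, independently of $d$ and $s$. We put
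$$f:=s/e^d\in F^\times,\qquad P:=\Nm(f)\in\Q(x)^\times.$$

{\it $P$ belongs to $R$.} Let $V$ be a valuation ring of $F$ containing $R$. It is integrally closed, so it contains all the $g_i$. By Fact \ref{valuations}(b), it contains the local ring of a point of some $U_i$, and hence the function $s/e_i^d$. Therefore it contains
\begin{equation}\label{eq:f}
f=(s/e_i^d)\cdot g_i^d.
\end{equation}
By Fact \ref{valuations}(a), $f$ is integral over $R$, and so is its norm $P$. Since $R$ is factorial, $P\in R$.

\smallskip

{\it Proof of (a).} The open sets $\{w\in U_i(\C):\Vert e_i\Vert(w)>\epsilon\}$, for all $i$ and all $\epsilon>0$, cover $\cX(\C)$. By compactness, a single value of $\epsilon$ suffices. Thus $\Vert e\Vert(w)^{-1}\leq\epsilon^{-1}\max_i|g_i(w)|$ at every generic point $w$. Now $g_i(w)$ is a root of a monic polynomial whose coefficients are fixed polynomials in $x(w)$, and the roots of a monic polynomial with coefficients $a_j$ have modulus at most $1+\max_j|a_j|$. So there is an integer $c_0\geq1$ such that
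$$\Vert e\Vert(w)^{-1}\leq(2+|x(w)|)^{c_0}$$
for all generic $w$. Put $c:=nc_0$. If $\xi$ has algebraically independent coordinates, \eqref{eq:norm} gives
\begin{equation}\label{eq:product}
|P(\xi)|=\prod_{x(w)=\xi}\frac{\Vert s\Vert(w)}{\Vert e\Vert(w)^d}\leq(2+|\xi|)^{cd}\prod_{x(w)=\xi}\Vert s\Vert(w).
\end{equation}
For $\xi=x(z)$, one of the $n$ points $w$ is $z$. Bounding the other factors by $\Vert s\Vert$, we obtain (a).

\smallskip

{\it Proof of (b).} By \eqref{eq:product}, the inequality $|P(\xi)|\leq\Vert s\Vert^n(2+|\xi|)^{cd}$ holds on a dense subset of $\C^N$, hence everywhere. By Cauchy's inequalities, the coefficient in $P$ of a monomial of degree $j$ has modulus at most $\Vert s\Vert^n(2+r)^{cd}r^{-j}$ for every $r>0$. Letting $r\to\infty$ gives the bound for $\deg P$, and taking $r=1$ gives the bound for $H(P)$.
\end{proof}

The proof of Theorem \ref{main intro} is now complete. The rest of the paper records some by-products.

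\begin{remark}
The reduction loses nothing in the exponent. If $z$ is generic and $\log|P(x(z))|\geq-Ad^a(\log H(P)+d)$ for all $d\geq1$ and $P\in R_d$, then the proof above shows that $z$ is of type $S_a$. Hence the conjecture that almost every point is of type $S_N$ \cite[Conjecture 9.3]{Ga}, which we do not prove, reduces to the corresponding statement for integer polynomials on $\C^N$.
\end{remark}

\subsection{The $p$--adic case}

Let $k$ be a finite extension of $\Q_p$ containing $K$, and let $|\cdot|_p$ be the absolute value on $\overline k$ with $|p|_p=1/p$. Null subsets of the $k$--analytic manifold $X(k)$ are defined by the Haar measure in charts. A point $z\in X(k)$ extends to a morphism $\Spec(O_k)\to\cX$. We put $\Vert s\Vert_p(z):=|(s/\ell^d)(z)|_p$, where $\ell$ is any generator of $\cL$ near the image of this morphism. The symbols $\Vert s\Vert$ and $H(P)$ keep their archimedean meaning.

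\begin{theorem}\label{padic}
For almost every $z\in X(k)$ there is $A>0$ such that, for all $d\geq1$ and all nonzero $s\in H^0(\cX,\cL^d)$,
$$\log\Vert s\Vert_p(z)\geq-Ad^{N+1}(\log^+\Vert s\Vert+d).$$
\end{theorem}

\begin{proof}
We first check Theorem \ref{poly} over $k$. Let $r\geq0$ be an integer, and let $\nu$ now be the Haar probability measure on $D=p^{-r}O_k$. Given $\alpha\in\overline k$, choose a point $\beta\in D$ nearest to $\alpha$. Then $|t-\beta|_p\leq|t-\alpha|_p$ for $t\in D$, so
$$\int_D|t-\alpha|_p^{-1/2}\,d\nu(t)\leq M:=1+\int_D|t|_p^{-1/2}\,d\nu(t),$$
and $M$ is finite because $\nu(p^jD)\leq p^{-j}$ for $j\geq0$. We use this in place of \eqref{eq:linear}. The proof of Lemma \ref{moment} ends with a nonzero coefficient $b$ of $P$, and $|b|_p\geq1/H(P)$. It therefore gives
$$\int_{D^N}|P|_p^{-1/(2d)}\,d\nu^N\leq M^NH(P)\qquad(P\in R_d).$$
Replacing the terms of \eqref{eq:Phi} by $(2+H(P))^{-3m_d-1}|P(\xi)|_p^{-1/(2d)}$, we obtain \eqref{eq:poly} for $|\cdot|_p$ at almost every point of $D^N$. As $r$ is arbitrary, it holds at almost every point of $k^N$.

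By the $p$--adic inverse function theorem, Fact \ref{pullback} holds over $k$ with the same proof. So we may assume that $z$ is given by an embedding $F\to k$ and that $\xi=x(z)$ satisfies \eqref{eq:poly}. Let $f$ and $P$ be as in the proof of Lemma \ref{reduction}. Formula \eqref{eq:norm} holds with $w$ running over the $n$ embeddings $F\to\overline k$ with $x(w)=\xi$. For each $w$, the valuation ring $\{g\in F:|g(w)|_p\leq1\}$ contains the local ring of a point of some $U_i$, with $i$ independent of $s$ and $d$. In \eqref{eq:f}, the factor $s/e_i^d$ then has absolute value at most $1$ at $w$, and this absolute value is $\Vert s\Vert_p(z)$ when $w=z$. Hence
$$|P(\xi)|_p\leq C^d\,\Vert s\Vert_p(z),\qquad\text{where }C:=\prod_w\max_i|g_i(w)|_p.$$
Using this and Lemma \ref{reduction}(b), we finish as in the proof of Theorem \ref{main}.
\end{proof}

\end{document}
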